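# Short proofs for partitioning a graph into highly connected subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borozan, Ferrara, Fujita, Furuya, Manoussakis, Narayanan and Stolee proved that an $n$-vertex graph with minimum degree $\delta\ge\sqrt{c(k-1)n}$, where $c=2123/180$, can be partitioned into at most $cn/\delta$ subgraphs that are $k$-connected. They also proved a sharp version for $k=2$. We give short, self-contained proofs of both theorems. The proof for general $k$ consists of one extremal choice and one use of the pigeonhole principle. It replaces $c$ by $4$ in the hypothesis and by $2$ in the conclusion. We also show that their conjectured extension of the sharp theorem fails for every $k\ge4$.

## 1. Introduction

Graphs are finite, simple and nonempty. A graph is *$k$-connected* if it has more than $k$ vertices and remains connected whenever fewer than $k$ vertices are deleted. A *$k$-proper partition* of $G$ is a partition of $V(G)$ in which every part induces a $k$-connected subgraph. Throughout, $k\ge 2$, and $G$ has order $n$ and minimum degree $\delta$.

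### Previous results

Bohman, Frieze, Krivelevich and Martin [1, Lemma 1] showed that if $\delta>0$, then $G$ can be partitioned into $\delta^2/(16n)$-connected subgraphs, each of order at least $\delta/8$. Ferrara, Magnant and Wenger [4] showed that $\delta\ge2k\sqrt n$ gives a $k$-proper partition with at most $2kn/\delta$ parts. The two main theorems of Borozan et al. [2] are the following.

* **General $k$** [2, Theorem 4]. If $\delta\ge\sqrt{c(k-1)n}$, where $c=2123/180\approx11.79$, then $G$ has a $k$-proper partition with at most $cn/\delta$ parts.
* **The case $k=2$** [2, Theorem 3]. If $\delta\ge\sqrt n$, then $G$ has a $2$-proper partition with at most $(n-1)/\delta$ parts.

The last section of [2] also states a variant of the first theorem with the constant $193/30$ in the degree condition. The second theorem was extended to degree-sum conditions by Chen, Guo and Yang [3], and further by Furuya, Kashima and Ota [5]. These extensions build on the block-decomposition method of [2].

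In related work, Nikiforov and Schelp [7] showed that if $\delta\ge\sqrt{2(k-1)n}$, then one can delete at most $2(k-1)n/\delta$ vertices so that all remaining components are $k$-connected.

### Results

**Theorem A.** *If $\delta\ge\sqrt{4(k-1)n}$, then $G$ has a $k$-proper partition with fewer than $2n/\delta$ parts.*

**Theorem B.** *Let $d$ be an integer with $\delta\ge d\ge\sqrt n$. Then $G$ has a $2$-proper partition with at most $(n-1)/d$ parts.*

Theorem A strengthens [2, Theorem 4] in both hypothesis and conclusion. Theorem B with $d=\delta$ is exactly [2, Theorem 3].

### What is new

**General $k$.** The proof in [2] repeatedly removes a largest $k$-connected subgraph and tracks the order and minimum degree through the process. It depends on Yuster's theorem [8] on the edge density that forces a $k$-connected subgraph. The proof in [1] depends similarly on Mader's theorem [6]. Our proof uses no density theorem and has no iteration to analyse.

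The idea of deleting small separators comes from [7], and the idea of attaching leftover vertices to existing parts appears in [1]. The new point is that, for a suitable extremal set, the single inequality (1) below makes both steps work. Theorem A could also be deduced from the theorem of [7]. That consequence seems to have been overlooked, and we do not use that theorem.

**The case $k=2$.** From [2] we keep the removal of a large block and the count of common neighbours of non-cut vertices. Both are proved below. The new point is that every vertex has two non-cut neighbours *in the same block*, so the partition can be written down by an explicit rule. This removes the two longest parts of the original proof:

* the induction on the height of the block tree, which carries two kinds of partition for each subtree [2, Claim 5];
* the estimate showing that every part has at least $\delta$ vertices [2, Subclaim 5.1].

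### An elementary fact

Both proofs use the following standard observation.

> $(\ast)$ Adding to a $k$-connected graph a new vertex with at least $k$ neighbours in it gives a $k$-connected graph.

Indeed, after fewer than $k$ vertices are deleted, the remaining old vertices induce a connected graph. The new vertex, if it remains, has a neighbour among them.

## 2. Proof of Theorem A

Write $\operatorname{comp}(H)$ for the number of components of a graph $H$. Choose a largest set $S\subseteq V(G)$ such that
$$
|S|\le\delta/2\qquad\text{and}\qquad |S|\le(k-1)\bigl(\operatorname{comp}(G-S)-1\bigr).
$$
The empty set satisfies both conditions, so $S$ exists. Let $C_1,\dots,C_t$ be the components of $G-S$. Every vertex of $G$ has at least $\delta/2$ neighbours outside $S$, so each $C_i$ has at least $\delta/2+1$ vertices. Hence $t<2n/\delta$, and since $\delta^2\ge4(k-1)n$,
$$
(k-1)t<\delta/2. \tag{1}
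$$

*Each $C_i$ is $k$-connected.* By (1), it has at least $\delta/2+1>k$ vertices. Suppose that a set $T$ with $1\le|T|\le k-1$ disconnects $C_i$. Then $G-(S\cup T)$ has at least $t+1$ components, and $|S\cup T|\le(k-1)t<\delta/2$. So $S\cup T$ satisfies both conditions, contrary to the choice of $S$.

By (1) again, each $v\in S$ has more than $(k-1)t$ neighbours outside $S$, and therefore at least $k$ neighbours in some $C_i$. Add each $v\in S$ to one such $C_i$. By $(\ast)$, the result is a $k$-proper partition with $t<2n/\delta$ parts. $\qquad\blacksquare$

## 3. Proof of Theorem B

We use only the basic structure of blocks. In a graph without isolated vertices, a *block* is a bridge or a maximal $2$-connected subgraph. The incidence graph of blocks and cut vertices is a forest, whose leaves are the *end-blocks*. Root each tree of this forest at a block and list the blocks by depth. In this order, **each block has at most one vertex in the union of the earlier blocks**.

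Call a vertex *inner* if it is not a cut vertex. An inner vertex lies in exactly one block, and that block contains all its neighbours. Every end-block contains an inner vertex.

We use induction on $n$. Since $d<n\le d^2$, we have $d\ge2$.

**Step 1: we may assume that every block has at most $2d-1$ vertices.**

Suppose that a block $B$ has at least $2d$ vertices, so that $B$ is $2$-connected. If $B=G$, one part suffices. Otherwise, by $(\ast)$, each vertex outside $B$ has at most one neighbour in $B$. Thus $G-V(B)$ has minimum degree at least $d-1$ and order at most $n-2d<(d-1)^2$. Partition it by induction and add the part $V(B)$. The number of parts is at most
$$
1+\frac{n-2d-1}{d-1}\le\frac{n-1}{d},
$$
as this inequality rearranges to $n\le d^2+d+1$.

**Step 2: every vertex has two inner neighbours in the same block.**

Let $B_1,\dots,B_t$ be the blocks that contain an inner vertex, in the order above. Let $X_i$ be the set of inner vertices in $B_i$. Each $B_i$ has at least $d+1$ vertices, at most one of which lies in an earlier block. Hence $n\ge td+1$, and so
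$$
t\le\frac{n-1}{d}<d. \tag{2}
$$

Fix a vertex $v$. Assign to each neighbour $y$ of $v$ a block $B(y)\in\{B_1,\dots,B_t\}$ as follows.

* If $y$ is inner, let $B(y)$ be its block. Then $v\in B(y)$.
* If $y$ is a cut vertex, walk in the block forest from the block containing the edge $vy$ to $y$, and continue without backtracking to an end-block $B(y)$. Then $v\notin B(y)$, and every path in $G$ from $v$ to $B(y)$ contains $y$. In particular, every shortest such path begins with the edge $vy$.

By (2), two distinct neighbours $y,z$ of $v$ are assigned the same block $B_i$. If $v\notin B_i$, then a shortest path from $v$ to $B_i$ begins with both $vy$ and $vz$, which is impossible. So $v\in B_i$, and therefore $y,z\in X_i$.

**Step 3: the partition.**

> Put each vertex $v$ into $P_i$, where $i$ is the least index such that $v$ has at least two neighbours in $X_i$.

By Step 2, every vertex is placed. All neighbours of $X_i$ lie in $B_i$, so $P_i\subseteq V(B_i)$. A vertex of $X_i$ lies in no other block, so $X_i\subseteq P_i$. In particular, a vertex of $X_i$ has two neighbours in $X_i$, and so $|P_i|\ge3$.

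Let $x,x'\in X_i$ be distinct and nonadjacent. Each has at least $d$ neighbours among the at most $2d-3$ other vertices of $B_i$, so they have at least three common neighbours. By the rule, each common neighbour lies in $P_1\cup\dots\cup P_i$. At most one vertex of $B_i$ lies in an earlier block, so at least two of these common neighbours lie in $P_i$.

Now delete at most one vertex from $G[P_i]$. Any two remaining vertices of $X_i$ are adjacent or still have a common neighbour. Every other remaining vertex still has a neighbour in $X_i$. So what remains is connected, and $G[P_i]$ is $2$-connected. By (2), the partition $P_1,\dots,P_t$ has at most $(n-1)/d$ parts. $\qquad\blacksquare$

## 4. The sharp theorem does not extend as conjectured

Borozan et al. [2, Conjecture 2] conjectured that $\delta\ge\sqrt{(k-1)n}$ always gives a $k$-proper partition with at most $(n-k+1)/(\delta-k+2)$ parts. The conjecture is restated in [5]. A modification of the examples in [1, 2] shows that the partition need not exist.

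**Proposition C.** *For every $k\ge4$ there are arbitrarily large graphs with $\delta>\sqrt{(k-1)n}$ and no $k$-proper partition.*

*Proof.* Let $s=k-1\ge3$ and $t\ge2$. Take, pairwise disjoint, a clique $W$ of order $s$, independent sets $T_1,\dots,T_t$ of order $s$, and cliques $Q_1,\dots,Q_t$ of order $st$. For each $i$, join every vertex of $T_i$ to every vertex of $W\cup Q_i$. Then $n=s(t^2+t+1)$ and $\delta=s(t+1)-1$, so
$$
\delta^2-sn=s\bigl((s-2)t-2\bigr)+1>0 .
$$

Suppose that a $k$-connected subgraph $H$ meets $W$. It avoids each $Q_i$, because the $k-1$ vertices of $T_i$ separate $Q_i$ from $W$. It then avoids each $T_i$, because a vertex of $T_i$ would have degree at most $k-1$ in $H$. So $V(H)\subseteq W$, which is impossible since $|W|=k-1$. $\qquad\blacksquare$

For example, $k=4$ and $t=2$ give $n=21$ and $\delta=8$. The proposition does not decide the case $k=3$. Nor does it rule out the threshold $(1+o(1))\sqrt{(k-1)n}$ for fixed $k$.
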